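\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{THEOREM}[section]
\newtheorem{prop}[teo]{PROPOSITION}
\newtheorem{lema}[teo]{LEMMA}
\newtheorem{coro}[teo]{COROLLARY}
\newtheorem{obser}[teo]{REMARK}
\newenvironment{demo}{\noindent{\bf Proof.} \rm}{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\diag}{diag}
\def\op{{\rm op}}
\def\L{{\rm L}}
\def\tL{{\tilde{\rm L}}}
\def\M{{\rm M}}
\def\G{{\rm G}}
\def\H{{\rm H}}
\def\sH{{\mathbb H}}
\def\E{{\rm E}}
\def\D{{\rm D}}
\def\F{{\rm F}}
\def\f{{\mathcal F}}
\def\C{{\mathbf C}}
\def\K{{\mathbf K}}
\def\Ab{{\mathbf{Ab}}}
\def\CAT{{\mathbf{CAT}}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\GL{{\textstyle\int_{\K}\L}}

\begin{document}

\title{Cohomology of the lax Grothendieck construction}
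\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every lax functor $\L:\K\to\CAT$ and every natural system on its Grothendieck construction, we obtain a multiplicative spectral sequence that computes Baues-Wirsching cohomology from the cohomology of $\K$ and of the categories $\L(k)$. It comes from a spectral sequence for an arbitrary functor $\C\to\K$ that involves only the strict fibres. We prove that the $\E_2$ term can be taken to be Baues-Wirsching cohomology of the base, for all coefficients and after every base change, if and only if the categories of liftings of factorizations are acyclic.
\end{abstract}

\section{Introduction}

Let $\L:\K\to\CAT$ be a diagram of small categories, and let $\D$ be a natural system \cite{BW} on its Grothendieck construction $\GL$. Pirashvili and Redondo \cite[Theorem 5.1]{PR} found a spectral sequence that computes $\H^*(\GL,\D)$ from the cohomology of $\K$ and of the $\L(k)$, under a hypothesis on $\D$ called h-locality. This hypothesis cannot simply be deleted. Take $\K=\{0\to1\}$, let each $\L(k)$ be a point, and let $\D$ be $\Z$ on the arrow and zero on the identities. Then their $\E_2$ term vanishes, whereas $\H^1(\GL,\D)=\Z$.

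Here $\D$ is arbitrary, and $\L$ may be any lax functor. Each string $\sigma=(k_0\leftarrow\cdots\leftarrow k_p)$ in $\K$ determines a natural system $\D^\sigma$ on $\L(k_p)$, and we obtain (Theorem \ref{second}) a multiplicative spectral sequence
\[
\E_2^{pq}=\H^p\bigl(\K,\ \sigma\mapsto \H^q(\L(k_p),\D^\sigma)\bigr)\Rightarrow \H^{p+q}(\GL,\D).
\]
For a pseudofunctor the coefficients depend only on the composite of $\sigma$, so they form a natural system on $\K$ (Corollary \ref{pseudo}). These results follow from Theorem \ref{first}, which applies to every functor $u:\C\to\K$ and has the product of the fibres over $k_0,\dots,k_p$ in place of $\L(k_p)$.

We then determine exactly when strings can be dispensed with (Theorem \ref{converse}). The condition is that, for each morphism $f$ of $\C$ and each factorization of $u(f)$, the category of liftings of that factorization be acyclic. If it fails, then after a suitable base change there is no spectral sequence at all whose coefficients are natural systems made of the cohomology of the fibres. Among normal lax functors the condition singles out the pseudofunctors. We also deduce bounds for the Baues-Wirsching dimension.

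The closest earlier results are the following. G\'alvez-Carrillo, Neumann and Tonks \cite{GNT1,GNT2} carried the theorem of \cite{PR} over to Grothendieck fibrations and to Thomason cohomology, keeping a locality hypothesis. For arbitrary functors and coefficients, the spectral sequences of \cite{GNT1} and of K{\i}rt{\i}\c{s}o\u{g}lu and Yal\c{c}{\i}n \cite{KY} are expressed through comma categories, as is \cite[Theorem 4.1]{PR}; see \cite{GNT3} for Leray spectral sequences of simplicial maps. For strict functors $\L$, Cegarra \cite{Ce} obtained a spectral sequence for $\H^*(\GL,\D)$ in his study of homotopy colimits, and we claim no novelty for the existence of the sequence of Corollary \ref{pseudo} in that case. Natural systems of the same shape occur for diagrams of algebras \cite{R}. Cutting strings into vertical pieces and connecting arrows has a precedent in the trajectories used in Hochschild cohomology \cite{Do,CLMS}. Bicomplexes of projectives are used in a similar way in \cite{Ce,KY}, and testing on injective cogenerators is borrowed from \cite{PR}. The acyclicity condition lies between the exponentiability condition of Conduch\'e \cite{Co} and its $\infty$-categorical form \cite{AF}.

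\section{Baues-Wirsching cohomology and coefficient systems}

A \emph{string} of length $p$ in a small category $\K$ is a simplex
\[
\sigma=(k_0\xleftarrow{\alpha_1}k_1\leftarrow\cdots\xleftarrow{\alpha_p}k_p)
\]
of the nerve. Its target is $k_0$, its source is $k_p$, and $|\sigma|=\alpha_1\cdots\alpha_p$ is its composite. We write $d_i\sigma$ and $s_i\sigma$ for faces and degeneracies, $\sigma\sigma'$ for concatenation, and $\sigma_{il}:k_l\to k_i$ for the partial composites. For a monotone map $\varphi:[m]\to[p]$ one has
\begin{equation}\label{cut}
|\sigma|=\psi\,|\varphi^*\sigma|\,\nu,\qquad \psi=\sigma_{0\varphi(0)},\quad \nu=\sigma_{\varphi(m)p}.
\end{equation}

The category $\f\K$ has the morphisms of $\K$ as objects and pairs $(\nu,\psi):\alpha\to\psi\alpha\nu$ as morphisms. A \emph{natural system} is a functor $\D:\f\K\to\Ab$, and we put $\D(\nu,\psi)=\psi_*\nu^*$. By (\ref{cut}) the groups $\F^p(\K,\D)=\prod_\sigma\D(|\sigma|)$ form a cosimplicial abelian group. Its cohomology is the Baues-Wirsching cohomology $\H^*(\K,\D)$. We use two standard facts. Constant coefficients give the cohomology of the nerve. If $\K$ has an initial object and $\D$ comes from a covariant functor on $\K$, then $\F^*(\K,\D)$ is a resolution of the value of that functor at the initial object.

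A \emph{pairing} $\D\times\D'\to\D''$ is a family of bilinear maps $\D(\alpha)\times\D'(\beta)\to\D''(\alpha\beta)$ such that
\[
\psi_*(a\cdot b)=\psi_*a\cdot b,\qquad h^*a\cdot b=a\cdot h_*b,\qquad \nu^*(a\cdot b)=a\cdot\nu^*b .
\]
It induces the cup product $(a\cup b)(\sigma\sigma')=a(\sigma)\cdot b(\sigma')$.

A \emph{coefficient system} $\M$ on $\K$ consists of abelian groups $\M(\sigma)$ and homomorphisms $\varphi_*:\M(\varphi^*\sigma)\to\M(\sigma)$, defined and functorial for injective $\varphi$. Equivalently, one gives maps $\delta^i:\M(d_i\sigma)\to\M(\sigma)$ that satisfy the coface identities. The groups $\H^*(\K,\M)$ are the cohomology of $\F^p(\K,\M)=\prod_\sigma\M(\sigma)$, with differential $\sum(-1)^i\delta^i$. We call $\M$ a \emph{sheaf} if all the maps $\delta^i,\delta^{i+1}:\M(\sigma)\to\M(s_i\sigma)$ are bijective. By the next lemma this agrees with the terminology of \cite{GNT3}, and the cohomology of a sheaf is Thomason cohomology \cite{GNT2}.

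\begin{lema}\label{sheaf}
For a sheaf $\M$, the maps $\delta^i,\delta^{i+1}:\M(\sigma)\to\M(s_i\sigma)$ are equal. Moreover $\varphi_*$ can be defined functorially for all monotone $\varphi$, in such a way that surjections act bijectively. Hence $\H^*(\K,\M)$ is computed by the cochains that vanish on degenerate strings.
\end{lema}

\begin{demo}
Call the two maps $a,b$, and let $A,B,C$ be the maps $\delta^i,\delta^{i+1},\delta^{i+2}:\M(s_i\sigma)\to\M(s_is_i\sigma)$. All five are bijective. The coface identities give $Ba=Aa$, $Cb=Bb$ and $Ca=Ab$. Hence $A=B=C$ and $a=b$.

Let $\pi$ be a monotone surjection and $\eta$ a section of it. We claim that $\eta_*:\M(\sigma)\to\M(\pi^*\sigma)$ is bijective and independent of $\eta$. If $\pi\ne id$, write $\pi=\pi'\pi_i$, where $\pi_i$ identifies only $i$ and $i+1$. The image of $\eta$ misses one of these two elements, so $\eta$ is the section $\pi_i\eta$ of $\pi'$ followed by $\delta^i$ or $\delta^{i+1}$. The claim follows by induction. Put $\pi_*=\eta_*^{-1}$. This is functorial for surjections, because sections compose.

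Define $\varphi_*$ in general by factoring $\varphi$ as a surjection followed by an injection. It remains to check that $\pi\iota=\iota'\pi'$, with $\iota,\iota'$ injective and $\pi,\pi'$ surjective, implies $\pi_*\iota_*=\iota'_*\pi'_*$. Choose a section $\eta'$ of $\pi'$. Since $\pi\iota\eta'=\iota'$ and every set-theoretic section of $\pi$ is monotone, there is a section $\eta$ of $\pi$ with $\eta\iota'=\iota\eta'$. Then $\eta_*\iota'_*=\iota_*\eta'_*$, as required. The last assertion is the normalization theorem for cosimplicial abelian groups.
\end{demo}

\begin{lema}\label{natural}
A sheaf $\M$ has the form $\sigma\mapsto\D(|\sigma|)$ for a natural system $\D$ if and only if the inner maps $\delta^i:\M(d_i\sigma)\to\M(\sigma)$, $0<i<p$, are bijective. In this case $\D(\alpha)=\M(\alpha)$, and
\[
\beta_*=(\delta^1)^{-1}\delta^0,\qquad \gamma^*=(\delta^1)^{-1}\delta^2,
\]
computed on the strings $(\beta,\alpha)$ and $(\alpha,\gamma)$ respectively.
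\end{lema}

\begin{demo}
Necessity is clear. For the converse, let $e_{il}:[1]\to[p]$ have values $i\le l$, and put $\lambda=(e_{0p})_*:\M(|\sigma|)\to\M(\sigma)$. This map is bijective, by hypothesis if $p>0$ and by Lemma \ref{sheaf} if $p=0$. Define $\D(\nu,\psi)=\lambda^{-1}(e_{12})_*$ on the string $(\psi,\alpha,\nu)$. Using the map $[3]\to[p]$ with values $0,i,l,p$, one gets $\lambda^{-1}(e_{il})_*=\D(\sigma_{lp},\sigma_{0i})$ for every $\sigma$. Therefore $\lambda^{-1}\varphi_*\lambda=\D(\nu,\psi)$ in the notation of (\ref{cut}). Apply this formula to $\varphi=id$, and to the middle inclusion $[3]\to[5]$ on the string $(\psi',\psi,\alpha,\nu,\nu')$. It shows that $\D$ preserves identities and composition. The same formula says that $\lambda$ is an isomorphism of coefficient systems.
\end{demo}

In this situation we simply say that $\M$ \emph{is a natural system}. The next two lemmas are well known.

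\begin{lema}\label{ez}
Let $A^m\to B^{m,n}$ be a map of bicosimplicial abelian groups, with $A$ constant in $n$, and let $0\le N\le\infty$. Suppose that for every $m$ it identifies $A^m$ with $\H^0(B^{m,*})$, and that $\H^q(B^{m,*})=0$ for $0<q\le N$. Then $\H^q(A)\to\H^q(\diag B)$ is bijective for $q\le N$.
\end{lema}

\begin{demo}
By the Eilenberg-Zilber-Cartier theorem \cite{DP}, the diagonal is naturally homotopy equivalent to the total complex. In the spectral sequence of the latter, the bottom row of $\E_2$ is $\H^*(A)$ and the rows $0<q\le N$ vanish.
\end{demo}

\begin{lema}\label{dec}
Let $A$ be a cosimplicial abelian group, and regard $[m+1+n]$ as the ordinal sum of $[m]$ and $[n]$. For fixed $m$, both $A^{*+1+m}$ and $A^{m+1+*}$ are resolutions of $A^m$.
\end{lema}

\begin{demo}
The codegeneracy that identifies the last element of the first summand with the first element of the second is, up to sign, a contracting homotopy.
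\end{demo}

\section{Grothendieck construction of a lax functor}\label{lax}

By a \emph{lax functor} $\L:\K\to\CAT$ we mean what Thomason \cite{T} calls an op-lax functor. It consists of small categories $\L(k)$, functors $\L(\alpha):\L(k)\to\L(k')$ for $\alpha:k\to k'$, and natural transformations
\[
\theta_{\alpha,\beta}:\L(\alpha\beta)\to\L(\alpha)\L(\beta),\qquad \epsilon:\L(id_k)\to id_{\L(k)},
\]
such that
\begin{gather*}
\theta_{\alpha,\beta}\L(\gamma)\circ\theta_{\alpha\beta,\gamma}=\L(\alpha)\theta_{\beta,\gamma}\circ\theta_{\alpha,\beta\gamma},\\
\epsilon\L(\alpha)\circ\theta_{id,\alpha}=id=\L(\alpha)\epsilon\circ\theta_{\alpha,id}.
\end{gather*}
It is \emph{normal} if $\epsilon$ is invertible, and a \emph{pseudofunctor} if $\theta$ is invertible as well.

The objects of $\GL$ over $k$ are the objects of $\L(k)$. A morphism $f:x\to y$ over $\alpha$ is a pair $(\alpha,\bar f)$ with $\bar f:\L(\alpha)x\to y$. For $g$ over $\alpha$ and $h$ over $\beta$, composition is given by
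\begin{equation}\label{comp}
\overline{gh}=\bar g\circ\L(\alpha)(\bar h)\circ\theta_{\alpha,\beta}.
\end{equation}
Normal lax functors yield the precofibred categories over $\K$, and pseudofunctors yield the cofibred ones \cite[Expos\'e VI]{SGA1}.

The rule $\xi\mapsto(id_k,\xi\epsilon)$ is a functor $j_k$ from $\L(k)$ to the fibre over $k$. It is the identity on objects, and it is an isomorphism if $\L$ is normal. We omit $j_k$ when composing in $\GL$. Put $c_\alpha(x)=(\alpha,id):x\to\L(\alpha)x$. For $f:x\to y$ over $\alpha$, and morphisms $\nu:x'\to x$ in $\L(k)$ and $\psi:y\to y'$ in $\L(k')$, one has
\begin{equation}\label{rel}
f=\bar f\,c_\alpha(x),\qquad \overline{\psi f\nu}=\psi\,\bar f\,\L(\alpha)(\nu),\qquad c_\alpha(x)\,\nu=\L(\alpha)(\nu)\,c_\alpha(x').
\end{equation}

For a string $\sigma=(\alpha_1,\dots,\alpha_p)$ put $\L_\sigma=\L(\alpha_1)\cdots\L(\alpha_p)$, and let $c_\sigma(x):x\to\L_\sigma x$ be the composite $c_{\alpha_1}\cdots c_{\alpha_p}$. Both are identities if $p=0$. A natural system $\D$ on $\GL$ then gives a natural system $\D^\sigma$ on $\L(k_p)$:
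\begin{equation}\label{upper}
\D^\sigma(x\xrightarrow{\xi}y)=\D(c_\sigma(y)\,\xi),\qquad \D^\sigma(\nu,\psi)=\D(\nu,\L_\sigma\psi).
\end{equation}
For a single arrow this reads $\D^\alpha(\xi)=\D((\alpha,\L(\alpha)\xi))$. For $0<i<p$, the transformation $\theta_{\alpha_i,\alpha_{i+1}}$ induces $\theta^i:\L_{d_i\sigma}\to\L_\sigma$. By (\ref{comp}) and (\ref{rel}) we have $c_\sigma=\theta^ic_{d_i\sigma}$, so there is a morphism $\theta^i_*:\D^{d_i\sigma}\to\D^\sigma$.

\section{The first spectral sequence}

Let $u:\C\to\K$ be any functor between small categories. The fibre $\C_k$ consists of the objects over $k$ and the morphisms over $id_k$, which we call \emph{vertical}. Suppose we are given categories $\L(k)$ and functors $j_k:\L(k)\to\C_k$ that are the identity on objects. The main case is $\L(k)=\C_k$; the extra freedom is needed only for lax functors that are not normal.

For $\alpha:k\to k'$, let $\f_\alpha$ be the category whose objects are the morphisms $g$ of $\C$ over $\alpha$, and whose morphisms are the pairs $(\nu,\psi):g\to\psi g\nu$ with $\nu$ in $\L(k)$ and $\psi$ in $\L(k')$. In the main case this is the fibre of $\f\C\to\f\K$ over $\alpha$. A natural system on $\C$ restricts to a functor on each $\f_\alpha$.

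A \emph{block string} over $\sigma=(\alpha_1,\dots,\alpha_p)$ is a sequence
\[
\tau=(\tau_0,f_1,\tau_1,\dots,f_p,\tau_p),
\]
where the block $\tau_i$ is a string of some length $n_i$ in $\L(k_i)$, and $f_i$ is a morphism over $\alpha_i$ from the target of $\tau_i$ to the source of $\tau_{i-1}$. Its composite is $|\tau|=|\tau_0|f_1|\tau_1|\cdots f_p|\tau_p|$. Its vertices are indexed by the pairs $(i,t)$, $0\le t\le n_i$, in lexicographic order.

A monotone map $\varphi:[m]\to[n_i]$ acts as follows. Write $|\tau_i|=\psi|\varphi^*\tau_i|\nu$ as in (\ref{cut}), and replace $f_i,\tau_i,f_{i+1}$ by $f_i\psi,\varphi^*\tau_i,\nu f_{i+1}$. If $i=0$, the morphism $\psi$ is left over and acts on coefficients; so does $\nu$ if $i=p$. Thus, for any functor $\G:\f_{|\sigma|}\to\Ab$, the groups
\[
T_\sigma(n_0,\dots,n_p)=\prod_\tau\G(|\tau|)
\]
are cosimplicial in each variable. The diagonal of $T_\sigma$ is the Baues-Wirsching complex of $\L(k_0)\times\cdots\times\L(k_p)$ with coefficients in the natural system
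\[
\G_\sigma(\xi_0,\dots,\xi_p)=\prod_{f_1,\dots,f_p}\G(\xi_0f_1\xi_1\cdots f_p\xi_p).
\]
Here a morphism $(\nu_i,\psi_i)_i$ sends $a$ to the family whose component at $(f_i)_i$ is $(\psi_0)_*(\nu_p)^*a((\nu_{i-1}f_i\psi_i)_i)$. We put
\[
\sH^q(\sigma,\G)=\H^q(\L(k_0)\times\cdots\times\L(k_p),\G_\sigma).
\]

Omitting the $i$-th block gives a block string $d_i\tau$ over $d_i\sigma$. For $0<i<p$ this means replacing $f_i,\tau_i,f_{i+1}$ by their composite. For a natural system $\D$ on $\C$, put
\begin{equation}\label{faces}
(\delta^ia)(\tau)=
\begin{cases}
(|\tau_0|f_1)_*\,a(d_0\tau), & i=0,\\
a(d_i\tau), & 0<i<p,\\
(f_p|\tau_p|)^*\,a(d_p\tau), & i=p.
\end{cases}
\end{equation}
These maps commute with the cosimplicial operators of the blocks and satisfy the coface identities. They make $\sH^q(\,.\,,\D)$ a coefficient system on $\K$. Note that the inner maps are defined for any functor $\G$ on $\f_{|\sigma|}$, and are natural in $\G$.

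Finally, let $\sigma,\sigma'$ be composable strings of lengths $p,p'$, and let $\tau$ lie over $\sigma\sigma'$, with all blocks of length $q+q'$. Denote by $\tau'$ and $\tau''$ the faces of $\tau$ with vertex sets
\[
[0,p]\times[0,q]\qquad\mbox{and}\qquad [p,p+p']\times[q,q+q'].
\]
They meet at the vertex $(p,q)$, and $|\tau|=|\tau'||\tau''|$. Given a pairing of natural systems on $\C$, we can therefore define
\begin{equation}\label{prod}
(a\cdot b)(\tau)=a(\tau')\cdot b(\tau'').
\end{equation}

\begin{teo}\label{first}
For every functor $u:\C\to\K$ and every natural system $\D$ on $\C$, there is a first quadrant spectral sequence
\[
\E_2^{pq}=\H^p(\K,\sH^q(\,.\,,\D))\Rightarrow\H^{p+q}(\C,\D),
\]
natural in $\D$, with $\E_1^{pq}=\F^p(\K,\sH^q(\,.\,,\D))$. Moreover:
\begin{itemize}
\item[(i)] A pairing of natural systems induces a pairing of spectral sequences that converges to the cup product. On $\E_1^{pq}\times\E_1^{p'q'}$ it is $(a\cup b)(\sigma\sigma')=(-1)^{qp'}a(\sigma)\cdot b(\sigma')$, with the product induced by (\ref{prod}).
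\item[(ii)] If $\L(k)=\C_k$ for all $k$, then each $\sH^q(\,.\,,\D)$ is a sheaf.
\end{itemize}
\end{teo}

\begin{demo}
Let $X_{p,q}$ be the set of all block strings with $p+1$ blocks of length $q$, and put $B^{p,q}=\prod_{\tau\in X_{p,q}}\D(|\tau|)$. Let $\delta=\sum(-1)^i\delta^i$, let $\partial$ be the differential of the diagonals of the $T_\sigma$, and give $\Tot B$ the differential $\delta+(-1)^p\partial$. The filtration by $p$ has the stated $\E_1$ and $\E_2$ terms. Blocks of length zero are just objects, so $B^{*,0}=\F^*(\C,\D)$. We show that the projection $\Tot B\to B^{*,0}$ is a quasi-isomorphism.

By the Yoneda lemma, $B=\Hom(P,\D)$ for the bicomplex of projective natural systems
\[
P_{p,q}=\bigoplus_{\tau\in X_{p,q}}\Z[\Hom_{\f\C}(|\tau|,-)].
\]
For $\mu:x\to y$, the group $P_{p,q}(\mu)$ is free on the triples $(\psi,\tau,\nu)$ with $\psi|\tau|\nu=\mu$. Augment $P_{*,q}(\mu)$ by sending each generator of $P_{0,q}(\mu)$ to $1\in\Z$. Let $1_y$ be the block of $q$ identities of $y$, and put
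\[
s(1)=(id_y,1_y,\mu),\qquad s(\psi,\tau,\nu)=(id_y,(1_y,\psi,\tau),\nu).
\]
Then $d_0s=id$ and $d_{i+1}s=sd_i$, where $d_0$ in degree zero means the augmentation. So every row $P_{*,q}$ is a resolution of the constant system $\Z$. On the homology of the rows, the other differential gives the complex
\[
\Z\xleftarrow{\,0\,}\Z\xleftarrow{\,1\,}\Z\xleftarrow{\,0\,}\cdots .
\]
Hence the inclusion $P_{*,0}\to\Tot P$ is a quasi-isomorphism. Both sides are nonnegative complexes of projectives, so it is a homotopy equivalence. Applying $\Hom(-,\D)$ proves the claim.

(i) For $a\in B^{p,q}$ one has
\[
\delta(a\cdot b)=\delta a\cdot b+(-1)^pa\cdot\delta b,\qquad
\partial(a\cdot b)=\partial a\cdot b+(-1)^qa\cdot\partial b .
\]
Indeed, in each formula the right side consists of the terms of the left side and two more, coming from the last coface of $a$ and the zeroth coface of $b$. These have opposite signs and are of the form $h^*a(\dots)\cdot b(\dots)$ and $a(\dots)\cdot h_*b(\dots)$, so they cancel. Here $h$ is the arrow from $(p+1,q)$ to $(p,q)$ in the first formula, and from $(p,q+1)$ to $(p,q)$ in the second. It follows that $(-1)^{qp'}a\cdot b$ is a pairing of filtered total complexes. The projection to the row $q=0$ carries it to the cup product.

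(ii) Over $s_i\sigma$, the arrow joining the blocks $i$ and $i+1$ is vertical. These two blocks and the arrow therefore amount to a single block over the vertex $i$ of $\sigma$. Give one of the two blocks a variable length $n$, and all other blocks length $m$. Then $T_{s_i\sigma}$ becomes $A^{n+1+m}$ or $A^{m+1+n}$, where $A^l=T_\sigma(m,\dots,l,\dots,m)$ with $l$ in place $i$. The map $\delta^i$, respectively $\delta^{i+1}$, is the coaugmentation from $A^m$. Lemmas \ref{dec} and \ref{ez} show that it induces an isomorphism on the cohomology of the diagonals.
\end{demo}

\begin{obser}\label{halves}\rm
Take for $\K$ the category with one morphism. Then (ii) and Lemma \ref{sheaf} give the following. For a cocycle $a\in\F^q(\C,\D)$, the two cochains
\[
(\delta^0a)(\tau_0,f,\tau_1)=(|\tau_0|f)_*a(\tau_1),\qquad
(\delta^1a)(\tau_0,f,\tau_1)=(f|\tau_1|)^*a(\tau_0)
\]
are cohomologous in the complex $q\mapsto\F^{2q+1}(\C,\D)$, with differential $\partial$.
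\end{obser}

\section{The second spectral sequence}

Now let $\C=\GL$ for a lax functor $\L$, with the functors $j_k$ of Section \ref{lax}. We show that a single factor of $\L(k_0)\times\cdots\times\L(k_p)$ suffices.

\begin{teo}\label{second}
Let $\L:\K\to\CAT$ be any lax functor and $\D$ any natural system on $\GL$. The groups $\sH^q(\L,\D)(\sigma)=\H^q(\L(k_p),\D^\sigma)$ form a coefficient system on $\K$, in which
\begin{itemize}
\item $\delta^0$ is induced by $(c_{\alpha_1})_*:\D^{d_0\sigma}\to\D^\sigma$;
\item $\delta^i$, for $0<i<p$, is induced by $\theta^i_*:\D^{d_i\sigma}\to\D^\sigma$;
\item $\delta^p$ is restriction along $\L(\alpha_p)$ followed by $(c_{\alpha_p})^*:\L(\alpha_p)^*\D^{d_p\sigma}\to\D^\sigma$.
\end{itemize}
It is a sheaf if $\L$ is normal. There is a first quadrant spectral sequence
\[
\E_2^{pq}=\H^p(\K,\sH^q(\L,\D))\Rightarrow\H^{p+q}(\GL,\D).
\]
It is multiplicative as in Theorem \ref{first}(i), and the product of classes $a$ over $\sigma$ and $b$ over $\sigma'$ is represented by
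\[
(a*b)(\xi_1,\dots,\xi_{q+q'})=a(\L_{\sigma'}\xi_1,\dots,\L_{\sigma'}\xi_q)\cdot b(\xi_{q+1},\dots,\xi_{q+q'}).
\]
\end{teo}

\begin{demo}
By Theorem \ref{first}, it is enough to construct isomorphisms $\H^q(\L(k_p),\D^\sigma)\cong\sH^q(\sigma,\D)$ and to identify the maps (\ref{faces}) and (\ref{prod}).

\emph{The comparison map.} For a block string $\tau$ over $\sigma$, define strings $\tau^{(i)}$ in $\L(k_i)$ by
\[
\tau^{(p)}=\tau_p,\qquad \tau^{(i-1)}=(\tau_{i-1},\ \bar f_i,\ \L(\alpha_i)\tau^{(i)}).
\]
The vertices of $\tau^{(i)}$ keep their indices $(l,t)$, $l\ge i$. By (\ref{rel}), this construction commutes with the simplicial operators of the blocks. Let $\omega(\tau)$ be the arrow of $\tau^{(0)}$ from $(p,0)$ to $(0,0)$. It is an identity for $p=0$, and otherwise
\begin{equation}\label{omega}
\omega(\tau)=|\tau_0|\,\bar f_1\,\L(\alpha_1)(\omega(d_0\tau)).
\end{equation}
If $y$ is the target of $\tau_p$, then $|\tau|=\omega(\tau)c_\sigma(y)|\tau_p|$. Formula (\ref{upper}) defines $\G^\sigma$ for any functor $\G$ on $\f_{|\sigma|}$, and we put
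\[
\kappa:\F^*(\L(k_p),\G^\sigma)\to\diag T_\sigma,\qquad (\kappa a)(\tau)=\omega(\tau)_*\,a(\tau_p).
\]

We prove by induction on $p$ that $\kappa$ is a cosimplicial map and a quasi-isomorphism, for every $\G$. For $p=0$ it is the identity. For $p>0$, define $\G'$ on $\f_{|d_0\sigma|}$ by
\[
\G'(x\xrightarrow{g}z)=\G(c_{\alpha_1}(z)g),\qquad \G'(\nu,\psi)=\G(\nu,\L(\alpha_1)\psi).
\]
Then $(\G')^{d_0\sigma}=\G^\sigma$. By (\ref{omega}), $\kappa=\kappa_1\kappa'$, where $\kappa'$ is the map for $d_0\sigma$ and $\G'$, and
\[
(\kappa_1a)(\tau)=(|\tau_0|\bar f_1)_*\,a(d_0\tau).
\]
Let $\tau_0$ have length $n$ and the other blocks length $m$. By (\ref{rel}), the formula for $\kappa_1$ defines a bicosimplicial map as in Lemma \ref{ez}. Fix $d_0\tau$, with composite $g:x\to z$. The pairs $(\tau_0,\bar f_1)$ are the strings in the category of objects of $\L(k_0)$ under $\L(\alpha_1)z$. The corresponding factor of $T_\sigma(*,m,\dots,m)$ is the cochain complex of this category with coefficients in the covariant functor $h\mapsto\G(h\,c_{\alpha_1}(z)\,g)$. The identity of $\L(\alpha_1)z$ is an initial object, so this factor is a resolution of $\G'(g)$. By Lemma \ref{ez}, $\kappa_1$ is a quasi-isomorphism, and hence so is $\kappa$.

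\emph{Inner faces.} Let $0<i<p$. By (\ref{comp}) and (\ref{rel}),
\[
\overline{f_i|\tau_i|f_{i+1}}=\bar f_i\,\L(\alpha_i)(|\tau_i|\bar f_{i+1})\,\theta_{\alpha_i,\alpha_{i+1}}.
\]
Together with (\ref{omega}) and the naturality of $\theta$, this gives $\omega(d_i\tau)=\omega(\tau)\theta^i_y$. Therefore $\delta^i\kappa=\kappa\theta^i_*$.

\emph{Products.} Let $a$ and $b$ be cocycles. We show that $\kappa a\cdot\kappa b$ is cohomologous to $\kappa(a*b)$. If $\sigma'$ has length $p'=0$, the two cochains are equal. Otherwise put $r=p+p'$, and let $\tau,\tau',\tau''$ be as in (\ref{prod}). Write $\tau'_p$ and $\tau''_r$ for the last blocks of $\tau'$ and $\tau''$. Let $\hat\tau$ be the face of $\tau^{(p)}$ with vertex set $\{p,r\}\times[0,q]$. This is a string of length $2q+1$ in $\L(k_p)$, with composite $|\tau'_p|\,\omega(\tau'')$. For $a'\in\F^{2q+1}(\L(k_p),\D^\sigma)$ we can thus define
\[
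\rho(a',b)(\tau)=\omega(\tau')_*\,a'(\hat\tau)\cdot b(\tau''_r)\ \in\ \D''(|\tau|).
\]
Then
\[
\partial\rho(a',b)=\rho(\partial a',b)+(-1)^q\rho(a',\partial b),
\]
where $\partial a'$ is the differential of Remark \ref{halves}. The check is the same as in Theorem \ref{first}(i). The terms of the zeroth coface agree because both involve the arrow of $\tau^{(0)}$ from $(p,1)$ to $(0,0)$. The two extra terms cancel, with $h$ the arrow of $\tau^{(p)}$ from $(r,q+1)$ to $(r,q)$.

Now take for $a'$ the two cochains of Remark \ref{halves}. First, $(\delta^1a)(\hat\tau)=\omega(\tau'')^*a(\tau'_p)$, so $\rho(\delta^1a,b)=\kappa a\cdot\kappa b$. Next, write $\tau_r=(\xi_1,\dots,\xi_{q+q'})$, and let $w$ be the arrow of $\tau^{(p)}$ from $(r,0)$ to $(p,0)$. Then
\[
(\delta^0a)(\hat\tau)=(\L_\sigma w)_*\,a(\L_{\sigma'}\xi_1,\dots,\L_{\sigma'}\xi_q),\qquad \omega(\tau')\,\L_\sigma(w)=\omega(\tau),
\]
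so $\rho(\delta^0a,b)=\kappa(a*b)$. Since $\delta^0a-\delta^1a$ is a coboundary and $b$ is a cocycle, the assertion follows.

\emph{Outer faces.} The constant system $\Z$ pairs with $\D$ on both sides, by $1\cdot b=f_*b$ and $a\cdot1=f^*a$ for $1\in\Z(f)$. Let $1_\alpha$ be the constant $0$-cocycle $1$ over the string $\alpha$; it is preserved by $\kappa$. Comparing (\ref{faces}) with (\ref{prod}) gives $\delta^0b=1_{\alpha_1}\cdot b$ and $\delta^pa=a\cdot1_{\alpha_p}$. Under $\kappa$ these correspond in cohomology to $1_{\alpha_1}*b$ and $a*1_{\alpha_p}$, which are the maps in the statement.
\end{demo}

If $\theta$ is invertible, so are the inner maps, and Lemma \ref{natural} yields the following.

\begin{coro}\label{pseudo}
Let $\L$ be a pseudofunctor and $\D$ any natural system on $\GL$. Then
\[
(k\xrightarrow{\alpha}k')\ \longmapsto\ \H^q(\L(k),\D^\alpha)
\]
is a natural system on $\K$. Its $p$-th Baues-Wirsching cohomology group is the term $\E_2^{pq}$ of a multiplicative spectral sequence converging to $\H^{p+q}(\GL,\D)$.
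\end{coro}

Passing to opposite categories preserves natural systems and their cohomology. So the duals of Theorem \ref{second} and Corollary \ref{pseudo} hold for all prefibred and all fibred categories respectively.

\begin{obser}\rm
Let $\L$ be a strict functor. If $\D$ is local in the sense of \cite{PR}, all the maps $(c_\alpha)_*$ are bijective. The natural system of Corollary \ref{pseudo} then comes from the contravariant functor $k\mapsto\H^q(\L(k),\D|_{\L(k)})$, as in \cite[Theorem 5.1]{PR}.

For h-local $\D$, one recovers that theorem by applying the corollary to Thomason's functor $\tL(k)=u/k$ instead of $\L$. The forgetful functor $\pi:\int_\K\tL\to\GL$ is a split fibration, and its fibre $u(x)/\K$ over $x$ has an initial object. The natural systems induced by $\pi^*\D$ on these fibres are constant. Hence the dual of the corollary gives $\H^*(\int_\K\tL,\pi^*\D)\cong\H^*(\GL,\D)$. Moreover $\pi^*\D$ is local, because $\pi$ sends the arrows $c_\alpha$ to identities. So the corollary for $\tL$ gives \cite[Theorem 4.1]{PR}, from which the h-local case is deduced there.
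\end{obser}

\begin{obser}\rm
If $\K$ has only one morphism, a lax functor is a comonad on a category $\mathbf A$, and $\GL$ is its Kleisli category. Theorem \ref{second} computes the cohomology of the Kleisli category from $\E_1^{pq}=\H^q(\mathbf A,\D^{\sigma})$, where $\sigma$ is the unique string of length $p$.
\end{obser}

\section{Natural systems on the base}

We return to an arbitrary functor $u:\C\to\K$, with $\L(k)=\C_k$. For a morphism $f$ over $\alpha\beta$, let $\Fact(f;\alpha,\beta)$ be the category of pairs $(g,h)$ with $gh=f$, $u(g)=\alpha$ and $u(h)=\beta$. A morphism $(g,h)\to(g',h')$ is a vertical $\xi$ with $\xi h=h'$ and $g'\xi=g$. The strings of this category are the triples $(g,\tau,h)$, with $\tau$ a vertical string and $g|\tau|h=f$. The object $(id,f)$ is terminal in $\Fact(f;id,\beta)$, and $(f,id)$ is initial in $\Fact(f;\alpha,id)$.

A category is \emph{$N$-acyclic} if its nerve has the integral homology of a point in degrees $\le N$, and \emph{acyclic} if this holds for $N=\infty$. For $f$ over $\gamma$, consider the functor on $\f_\gamma$ given by
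\[
\G_f=\Maps(\Hom_{\f_\gamma}(-,f),\Q/\Z).
\]

\begin{lema}\label{test}
\begin{itemize}
\item[(i)] For every $\G:\f_\gamma\to\Ab$ one has $\sH^q(\gamma,\G)\cong\lim^q_{\f_\gamma}\G$.
\item[(ii)] Let $\gamma=\alpha\beta$ and $0\le N\le\infty$. If $\delta^1:\sH^q(\gamma,\G_f)\to\sH^q((\alpha,\beta),\G_f)$ is bijective for $q\le N$, then $\Fact(f;\alpha,\beta)$ is $N$-acyclic.
\end{itemize}
\end{lema}

\begin{demo}
For the coefficients $\G_f$, the group $T_{(\alpha,\beta)}$ consists of the $\Q/\Z$-valued functions on the sequences $(\psi,\tau_0,f_1,\tau_1,f_2,\tau_2,\nu)$ with composite $f$, where $\psi$ and $\nu$ are vertical. Fix $g=\psi|\tau_0|f_1$ and everything to the right of $f_1$. Then $(\psi,\tau_0,f_1)$ runs through the nerve of the contractible category $\Fact(g;id,\alpha)$. By Lemma \ref{ez} we may therefore replace $(\psi,\tau_0,f_1)$ by $g$ without changing the cohomology of the diagonal. In the same way we may replace $(f_2,\tau_2,\nu)$ by its composite. This gives
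\[
\sH^q((\alpha,\beta),\G_f)\cong\H^q(\Fact(f;\alpha,\beta),\Q/\Z).
\]
For the string $\gamma$, the first reduction alone gives $\sH^q(\gamma,\G_f)\cong\H^q(\Fact(f;\gamma,id),\Q/\Z)$. This is $\Q/\Z$ for $q=0$ and zero for $q>0$. Since $\H^q(-,\Q/\Z)=\Hom(\H_q(-),\Q/\Z)$, (ii) follows.

The functors $\sH^q(\gamma,-)$ have long exact sequences and commute with products. Every $\G$ embeds in a product of functors $\G_f$, on which they vanish for $q>0$. Thus they are the derived functors of $\sH^0(\gamma,-)$. A $0$-cocycle is a family $a(g)\in\G(g)$ with $\psi_*a(g\nu)=\nu^*a(\psi g)$ for all vertical $\psi,\nu$. Taking $\psi$ or $\nu$ to be an identity, one sees that these families are exactly the elements of $\lim\G$. This proves (i).
\end{demo}

\begin{prop}\label{range}
Let $0\le N\le\infty$. The sheaves $\sH^q(\,.\,,\D)$ are natural systems for all $q\le N$ and all natural systems $\D$ on $\C$ if and only if all the categories $\Fact(f;\alpha,\beta)$ are $N$-acyclic.
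\end{prop}

\begin{demo}
Assume that they are $N$-acyclic, and let $0<i<p$. Fix the block string $d_i\tau$, and let $f$ be its connecting arrow over $\alpha_i\alpha_{i+1}$. Then $(f_i,\tau_i,f_{i+1})$ runs through the nerve of $\Fact(f;\alpha_i,\alpha_{i+1})$, while the group $\D(|\tau|)=\D(|d_i\tau|)$ stays constant. So $T_\sigma$, in its $i$-th variable, is a product of cochain complexes of $N$-acyclic categories with constant coefficients. By the universal coefficient theorem and Lemma \ref{ez}, $\delta^i$ is bijective in degrees $q\le N$. Now apply Lemma \ref{natural}.

Conversely, let $f$ lie over $\gamma=\alpha\beta$, and take $\D=\Maps(\Hom_{\f\C}(-,f),\Q/\Z)$. Partition the morphisms $(\nu,\psi):g\to f$ according to the pair $(u\nu,u\psi)$. Composition with morphisms of $\f_\gamma$ respects this partition, and the part belonging to the pair of identities is $\Hom_{\f_\gamma}(g,f)$. Hence $\G_f$ is a direct summand of the restriction of $\D$ to $\f_\gamma$. The inner map $\delta^1$ is natural in this restriction, so it is bijective for $\G_f$ in degrees $\le N$. Lemma \ref{test}(ii) finishes the proof.
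\end{demo}

The proposition concerns our particular spectral sequence. The next theorem shows that no other construction can do better. In (c) nothing is assumed about the structure maps of the natural systems, or about naturality in $\D$.

\begin{teo}\label{converse}
For a functor $u:\C\to\K$ between small categories, the following are equivalent.
\begin{itemize}
\item[(a)] All the categories $\Fact(f;\alpha,\beta)$ are acyclic.
\item[(b)] For every natural system $\D$ on $\C$, all the sheaves $\sH^q(\,.\,,\D)$ are natural systems.
\item[(c)] For every functor $\K'\to\K$ and every natural system $\D$ on $\C'=\K'\times_\K\C$, there exist natural systems $A^q$ on $\K'$ with $A^q(\alpha)\cong\lim^q_{\f_\alpha}\D$ for each $\alpha$, and a first quadrant spectral sequence
\[
\E_2^{pq}=\H^p(\K',A^q)\Rightarrow\H^{p+q}(\C',\D).
\]
\item[(d)] The assertion of (c) holds for $\K'=\{0\to1\to2\}$.
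\end{itemize}
\end{teo}

\begin{demo}
Proposition \ref{range} gives the equivalence of (a) and (b). Each category $\Fact$ of $\C'\to\K'$ is isomorphic to one of those of $u$, so (a) is stable under base change. Hence (a) implies (c), by Theorem \ref{first}, Proposition \ref{range} and Lemma \ref{test}(i). Clearly (c) implies (d).

Assume (d), and let $f$ lie over $\gamma=\alpha\beta$. After base change we may assume that $\K$ is the ordered set with three elements, with nonidentity arrows $\alpha,\beta,\gamma$. Every morphism of $\f\C$ with source in $\f_\gamma$ then belongs to $\f_\gamma$. So $\G_f$, extended by zero, is a natural system $\D$ on $\C$.

The natural systems $A^q$ provided by (d) vanish except at $\gamma$. The only nondegenerate strings with composite $\gamma$ are $\gamma$ and $(\alpha,\beta)$. The normalized complex of $A^q$ is therefore $-id:A^q(\gamma)\to A^q(\gamma)$, in degrees $1$ and $2$. It is acyclic, and so $\H^*(\C,\D)=0$.

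For the same reason, the normalized complex of the sheaf $\sH^q(\,.\,,\D)$ is
\[
-\delta^1:\sH^q(\gamma,\G_f)\to\sH^q((\alpha,\beta),\G_f).
\]
The $\E_2$ term of Theorem \ref{first} thus lies in two adjacent columns, and equals $\E_\infty$. The abutment is zero, so $\delta^1$ is bijective for all $q$. By Lemma \ref{test}(ii), $\Fact(f;\alpha,\beta)$ is acyclic.
\end{demo}

For a normal lax functor, the groups $A^q(\alpha)$ in (c) are the groups $\H^q(\L(k),\D^\alpha)$, by Lemma \ref{test}(i) and the proof of Theorem \ref{second}. So the next result is a converse to Corollary \ref{pseudo}.

\begin{coro}
Let $\L$ be a normal lax functor. The projection $\GL\to\K$ satisfies the conditions of Theorem \ref{converse} if and only if $\L$ is a pseudofunctor.
\end{coro}

\begin{demo}
Let $f:x\to z$ lie over $\alpha\beta$. To an object $(g,h)$ of $\Fact(f;\alpha,\beta)$ assign
\[
\zeta=\bar g\,\L(\alpha)(\bar h):\L(\alpha)\L(\beta)x\to z.
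\]
Then $\zeta\theta_{\alpha,\beta}=\bar f$ by (\ref{comp}), and $\zeta$ is constant along morphisms by (\ref{rel}). For each solution $\zeta$ of this equation, the pair $(\bar g,\bar h)=(\zeta,id)$ is initial among the objects with value $\zeta$. Hence the category is acyclic exactly when the solution is unique and exists. By the Yoneda lemma, this holds for all $f$ if and only if $\theta_{\alpha,\beta}$ is invertible.
\end{demo}

Let $\dim\C$ be the supremum of the $n$ such that $\H^n(\C,\D)\ne0$ for some natural system $\D$. Let $\ell(\K)$ be the supremum of the lengths of the nondegenerate strings in $\K$.

\begin{coro}\label{dim}
\begin{itemize}
\item[(i)] For a pseudofunctor, $\dim\GL\le\dim\K+\sup_k\dim\L(k)$.
\item[(ii)] For a normal lax functor, $\dim\GL\le\ell(\K)+\sup_k\dim\L(k)$.
\item[(iii)] For any functor $\C\to\K$, one has $\dim\C\le\sup\,(p+\sum_{i=0}^p\dim\C_{k_i})$, the supremum being over the nondegenerate strings $k_0\leftarrow\cdots\leftarrow k_p$ with nonempty fibres.
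\end{itemize}
\end{coro}

\begin{demo}
Part (i) follows from Corollary \ref{pseudo}, and (ii) from Theorem \ref{second} and Lemma \ref{sheaf}. By (i) for constant functors, dimension is subadditive on products. Then (iii) follows from Theorem \ref{first} and Lemma \ref{sheaf}.
\end{demo}

\begin{obser}\rm
The bounds (ii) and (iii) are attained, and (i) fails for lax functors by an arbitrarily large amount. Let $Q_m$ have one element of rank $0$, two of each rank $1,\dots,m$, and one of rank $m+1$, with $x<y$ whenever $x$ has smaller rank than $y$. Let $\D$ be $\Z$ on the arrow from the least element to the greatest, and zero elsewhere. The nerve of the remaining elements is the sphere $S^{m-1}$. Up to sign, the normalized complex of $\D$ is the augmented cochain complex of this sphere, shifted by two. Hence $\H^{m+1}(Q_m,\D)=\Z$.

Let $\K=\{0\to\cdots\to n\}$ with $n\ge2$, and let $\L(i)=\{0\to1\}$ for all $i$. Let $\L(i\to l)$ be the identity if $l-i\le1$, and constant at $0$ otherwise. The inequalities $\L(\alpha\beta)\le\L(\alpha)\L(\beta)$ hold, so $\L$ is a normal lax functor. In $\GL$ one has $(i,x)<(l,y)$ exactly when $i+x<l+y$, so $\GL\cong Q_n$. Free categories have dimension at most one \cite[\S6]{BW}. Thus $\K$ and all the $\L(i)$ have dimension at most one, while $\dim\GL=n+1$, the bound in (ii). In particular, $\H^*(\GL,\D)$ is not the abutment of any spectral sequence $\H^p(\K,A^q)$ in which $A^q$ is a natural system whose values are $q$-th Baues-Wirsching cohomology groups of the $\L(i)$.

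For (iii), map $Q_{2n-2}$ to the same $\K$ by sending the extreme elements to $0$ and $n$, and the ranks $2i-1,2i$ to $i$ for $0<i<n$. The two outer fibres are points and the $n-1$ inner ones are free categories. So the bound is $2n-1$, and it is attained. Hence the product of fibres in Theorem \ref{first} cannot be replaced by a product with a bounded number of factors if the coefficients are to remain sheaves.
\end{obser}

\begin{obser}\rm
Condition (a) also holds for functors that are neither fibrations nor cofibrations. It holds for every functor to $\{0\to1\}$ and for every functor with unique lifting of factorizations. It is preserved by fibre products over $\K$, since these multiply the categories $\Fact$.

For $N=0$, the condition of Proposition \ref{range} is Conduch\'e's \cite{Co}: the categories $\Fact$ are nonempty and connected. The $\infty$-categorical condition \cite{AF} is that they be contractible. Condition (a) lies strictly between the two. To see this, adjoin a least and a greatest element to a poset $P$, and map the result to $\{0\to1\to2\}$ with middle fibre $P$. The only category $\Fact(f;\alpha,\beta)$ in which neither $\alpha$ nor $\beta$ is an identity is $P$ itself. Now take for $P$ the face poset of a triangulated circle, or of a finite acyclic complex that is not simply connected.
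\end{obser}

\begin{thebibliography}{CLMS}

\bibitem[AF]{AF} D. Ayala and J. Francis, \emph{Fibrations of $\infty$-categories}, High. Struct. 4 (2020); arXiv:1702.02681.

\bibitem[BW]{BW} H.-J. Baues and G. Wirsching, \emph{Cohomology of small categories}, J. Pure Appl. Algebra 38 (1985), 187--211.

\bibitem[Ce]{Ce} A. M. Cegarra, \emph{Cohomology of homotopy colimits of simplicial sets and small categories}, Mathematics 8 (2020), article 981.

\bibitem[CLMS]{CLMS} C. Cibils, M. Lanzilotta, E. N. Marcos and A. Solotar, \emph{Hochschild cohomology of algebras arising from categories and from bounded quivers}, arXiv:1708.00203.

\bibitem[Co]{Co} F. Conduch\'e, \emph{Au sujet de l'existence d'adjoints \`a droite aux foncteurs ``image r\'eciproque'' dans la cat\'egorie des cat\'egories}, C. R. Acad. Sci. Paris 275 (1972), A891--A894.

\bibitem[DP]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

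\bibitem[Do]{Do} S. Dourlens, \emph{Cibils' spectral sequence for the cohomology of triangular algebras}, arXiv:math/0112243.

\bibitem[GNT1]{GNT1} I. G\'alvez-Carrillo, F. Neumann and A. Tonks, \emph{Andr\'e spectral sequences for Baues-Wirsching cohomology of categories}, J. Pure Appl. Algebra 216 (2012); arXiv:1112.3996.

\bibitem[GNT2]{GNT2} I. G\'alvez-Carrillo, F. Neumann and A. Tonks, \emph{Thomason cohomology of categories}, J. Pure Appl. Algebra 217 (2013); arXiv:1208.2889.

\bibitem[GNT3]{GNT3} I. G\'alvez-Carrillo, F. Neumann and A. Tonks, \emph{Gabriel-Zisman cohomology and spectral sequences}, arXiv:2003.06865.

\bibitem[KY]{KY} M. K{\i}rt{\i}\c{s}o\u{g}lu and E. Yal\c{c}{\i}n, \emph{Thomason cohomology and Quillen's Theorem A}, arXiv:2503.14659.

\bibitem[PR]{PR} T. Pirashvili and M. J. Redondo, \emph{Cohomology of the Grothendieck construction}, Manuscripta Math. 120 (2006), 151--162. Numbering refers to arXiv:math/0504282.

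\bibitem[R]{R} M. Robinson, \emph{Cohomology of diagrams of algebras}, arXiv:0802.3651.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[T]{T} R. W. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. 85 (1979), 91--109.

\end{thebibliography}

\end{document}
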